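\documentclass[reprint,amsmath,amssymb,nofootinbib,aps,prd]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\HA}{\mathcal{H}_{\rm A}}
\newcommand{\HB}{\mathcal{H}_{\rm B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\Nrm}{\mathcal{N}}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Searching for ultralight bosons without a model of natal black hole spins:\\
optimal tests and the number of mergers they require}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superradiance of an ultralight boson puts a ceiling on black hole spins and drives the horizon frequencies of spun-down black holes onto narrow lines.
Population searches for these features rely on parametric models of natal spins, and recent analyses of the same gravitational-wave catalog disagree about whether a boson is present.
We construct tests whose error probability $\delta$ is guaranteed without such a model, and we find how many detections $N$ any such test needs, for Gaussian measurement errors and a Euclidean distribution of signal-to-noise ratios.
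Exclusion is valid for every natal population.
For regular spin distributions it takes $N\simeq\ln(1/\delta)/D$ detections, where $D$ lies between $1/4$ and $6$ times the third moment of the spin excess over the ceiling, in units of the measurement error.
Confirmation requires natal horizon frequencies to have some logarithmic scatter $s$.
If a fraction $f$ of black holes lies on lines of width $w<s$, we prove that
$N\simeq4\sbar^3\ln(1/\delta)/[\pi f(s-w)^2(s+2w)]$ for small $\delta$ and $s$, where $\sbar$ is the typical error at the detection threshold.
No analysis can improve the constant, and a test that knows neither the boson mass nor the population attains it.
\end{abstract}

\maketitle

\section{Introduction}

Many extensions of the Standard Model contain bosons far lighter than any known massive particle~\cite{axiverse}.
If the Compton wavelength of such a field is close to the horizon size of a spinning black hole (BH), superradiance amplifies it at the expense of the BH's angular momentum~\cite{detweiler,dolan,AD,review}.
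Two marks are left on a BH population.
No old BH spins faster than a mass-dependent ceiling, and the BHs that have been spun down collect along curves in the mass-spin plane~\cite{AD}.
Gravitational-wave (GW) observations of binary BH mergers are sensitive to both.

The main obstacle is that spins at birth are unknown.
Arvanitaki \emph{et al.}~\cite{ABDDL} proposed testing whether the spin distribution depends on mass, but such a dependence can also be astrophysical~\cite{gwtc5pop}.
Ng \emph{et al.}~\cite{ng} fitted the boson mass together with a beta distribution of natal spins.
Their simulations of two natal populations showed that tens to hundreds of mergers with signal-to-noise ratio (SNR) above 30 can exclude or confirm a boson.
Hierarchical fits have since been applied to data~\cite{fernandez,ng2,cheng}.
With GWTC-5, Ning \emph{et al.}~\cite{ning} exclude masses from $1.7\times10^{-14}$ to $3.3\times10^{-12}$~eV at 95\% credibility.
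With the same catalog, another natal family and a broadened pile-up, Kou \emph{et al.}~\cite{kou} report a log Bayes factor of $7.8$ in favor of a boson near $7\times10^{-13}$~eV.
Further exclusions come from the posteriors of individual rapidly spinning BHs~\cite{hoof,aswathi,caputo,gw241011,lvk26}; Ref.~\cite{systematics} reviews the assumptions involved.
To our knowledge, no existing search has an error rate that is guaranteed across general, mass-dependent natal populations, and it is not known how many mergers such a guarantee costs.

In this paper we construct searches with this guarantee and show that they are optimal.
First, we give a test that excludes a boson mass for any natal population.
For regular spin distributions it is optimal up to an absolute factor [Eq.~\eqref{eq:mainex}].
Second, we give a test that confirms a boson against every natal population with a minimal scatter.
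We find the number of detections it needs, including the leading constant, and prove that no method needs fewer [Eq.~\eqref{eq:mainconf}].
The forecast of Ref.~\cite{ng} is thereby replaced by counts that are both necessary and sufficient, with the parametric model removed.
All results are analytic.
We do not analyze data or exclude new boson masses.

\section{Spin ceiling and horizon-frequency lines}\label{sec:phys}

We set $G=c=\hbar=1$.
A BH of mass $M$ and dimensionless spin $\chi$ has the horizon frequency
\begin{equation}
\Omega_H=\frac{\chi}{2M\bigl(1+\sqrt{1-\chi^2}\bigr)} .
\end{equation}
For a boson of mass $\mu_s$, a bound state with azimuthal number $m$ has frequency $\omega\simeq\mu_s$ and grows while $\omega<m\Omega_H$~\cite{detweiler,dolan}.
The modes that complete about 180 $e$-folds within a chosen minimal lifetime define a ceiling $\chi_{\max}(M;\mu_s)$ on the spin at merger~\cite{AD,ng}.
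We take this ceiling as given.
Any other calculation of it, for instance one with self-interactions~\cite{BGLS}, can be substituted.
To exclude a boson we use the variable
\begin{equation}\label{eq:uex}
u=\chi-\chi_{\max}(M;\mu_s),
\end{equation}
with the steps of the ceiling smoothed from above.

Growth of the mode $m$ stops at $\Omega_H\simeq\mu_s/m$, whatever the mass and natal spin.
To confirm a boson we therefore use
\begin{equation}\label{eq:uconf}
u=\ln\Omega_H ,
\end{equation}
in which the pile-up curves become a finite set of lines at $u_m=\ln(\mu_s/m)$.
Binding energies and the environment broaden the lines, so we give them a Gaussian width $w\ge0$.

\section{Testing the boson hypothesis without a population model}\label{sec:method}

\subsection{Measurements and hypotheses}

We keep one BH per merger, say the primary, and all hypotheses concern that BH.
A source is described by $u$, its distance, and the remaining parameters $\xi$.
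``Population'' always means the detected population, so that it includes selection effects.
We make two assumptions.

(a) Mergers are independent and identically distributed.
Their SNR is $y$ times the detection threshold, where $y\ge1$ has the Euclidean density $3y^{-4}$~\cite{schutz}, independently of $(u,\xi)$.

(b) Each merger gives an estimate
\begin{equation}\label{eq:model}
x=u+\sigma Z,\qquad \sigma=\sigma_0(\xi)/y ,
\end{equation}
where $Z$ is an independent standard normal variable, $\sigma$ is known, and $\sigma_0\ge\sigma_{\min}>0$.
Given $\xi$ and $y$, the rest of the data does not depend on $u$.

Assumption (b) is the linear-signal approximation~\cite{vallisneri}, with $\xi$ chosen orthogonal to $u$ in the Fisher metric.
Our tests use only well-measured events, and we relax (b) in Sec.~\ref{sec:robust}.

Well-measured events favor sources with small $\sigma_0$.
We therefore define
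\begin{equation}
\sbar^{-3}=\E[\sigma_0^{-3}],\qquad
\langle F\rangle=\sbar^3\,\E[F/\sigma_0^3].
\end{equation}
Given $\xi$, the error has density $3\sigma^2/\sigma_0^3$ on $(0,\sigma_0)$.
Hence, for $F\ge0$,
\begin{equation}\label{eq:weight}
\E[F]\le\frac{1}{\sbar^3}\int_0^\infty3\sigma^2\langle F\rangle\,d\sigma ,
\end{equation}
where $\langle F\rangle$ averages over $u$, $\xi$ and $Z$ at fixed $\sigma$.
Equality holds for any integrable $F$ that vanishes when $\sigma>\sigma_{\min}$.

We consider two hypotheses.
The \emph{boson hypothesis} $\HB(\mu_s)$ contains every population for which the variable \eqref{eq:uex} satisfies $u\le0$.
Rejecting it excludes the mass $\mu_s$.
The \emph{astrophysical hypothesis} $\HA(s)$ contains every population for which, given $\sigma$,
\begin{equation}\label{eq:HA}
\ln\Omega_H=u'+sZ'.
\end{equation}
Here $u'$ has an arbitrary distribution and $Z'$ is an independent standard normal variable.
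Rejecting $\HA(s)$ in favor of the lines $u_m$ is what we mean by confirming a boson.

Equation~\eqref{eq:HA} says only that natal horizon frequencies have no features narrower than $s$.
It allows any number of formation channels and correlations between mass and spin.
It even allows sharply defined natal spins, provided that $\ln M$ has an independent Gaussian scatter $s$ in each channel.
Some such assumption is unavoidable: $\HA(0)$ contains the boson population itself.

A test has \emph{level} $\delta$ if it rejects with probability at most $\delta$ for every population in the hypothesis.
Let $Q$ be the true population.
Let $N(\delta)$ be the smallest catalog size at which some level-$\delta$ test rejects with probability at least $1/2$ under $Q$.
The optimal \emph{evidence rate} is
\begin{equation}
D=\lim_{\delta\to0}\frac{\ln(1/\delta)}{N(\delta)} .
\end{equation}
Our bounds hold for every limit point, so the limit need not exist.

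\subsection{Bounds on the evidence rate}

We use three standard tools.
The first is an e-variable~\cite{safe,ramdas}, which is a function $e(x,\sigma)\ge0$ with $\E[e]\le1$ for every population in the hypothesis.
The product $W_N=\prod_{k\le N}e(x_k,\sigma_k)$ is then a nonnegative supermartingale.
By Ville's inequality~\cite{ville}, the probability that it ever reaches $1/\delta$ is at most $\delta$.
Rejecting when it does is a level-$\delta$ test, however often the catalog is inspected.
Under $Q$, the law of large numbers gives $N^{-1}\ln W_N\to\E[\ln e]$, so
\begin{equation}\label{eq:lower}
D\ge\E[\ln e].
\end{equation}
A weighted average $\sum_j\pi_jW_N^{(j)}$ of countably many such products is also valid.
Its logarithm exceeds $\ln W_N^{(j)}+\ln\pi_j$ for each $j$.
The values of $\E[\ln e]$ below are continuous in the parameters of $e$.
By averaging over a countable dense set of parameters, a single test thus attains the best rate without knowing $Q$.

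The second tool is the converse part of Stein's lemma~\cite{cover}.
Let $P$ belong to the hypothesis, and let $\KL(Q\|P)$ be the Kullback-Leibler divergence between the data distributions for one merger.
Then
\begin{equation}\label{eq:upper}
D\le\KL(Q\|P),\qquad
N(\delta)\ge\frac{\ln(1/4\delta)}{2\,\KL(Q\|P)} .
\end{equation}
To see the first bound, let $L_N$ be the log-likelihood ratio of the catalog and put $\gamma=\ln(1/4\delta)$.
Every level-$\delta$ test has $Q({\rm reject})\le1/4+Q(L_N>\gamma)$.
If $N\KL\le(1-\epsilon)\gamma$, the last term tends to zero as $\delta\to0$.
The second bound holds for $\delta<1/4$, because $N\KL$ is at least the divergence between coins with biases $1/2$ and $\delta$.
By convexity, $\KL$ can only grow if we reveal hidden variables that have the same distribution under $Q$ and $P$, such as $\xi$ and $y$.

The third tool is the sign-change argument of Karlin and Rubin~\cite{karlin}.
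Let $\E_\theta$ be the average over $x\sim\Nrm(\theta,V)$, and suppose that $\E_0[\psi]\le0$.

(S1) If $\psi\le0$ for $x<x_0$ and $\psi\ge0$ for $x>x_0$, then $\E_\theta[\psi]\le0$ for all $\theta\le0$.

(S2) If $\psi$ is even, $\psi\ge0$ for $|x|<x_0$ and $\psi\le0$ for $|x|>x_0$, then $\E_\theta[\psi]\le0$ for all $\theta$.

Indeed, $\E_\theta[\psi]=\exp(-\theta^2/2V)\,\E_0[\psi R]$, with $R=\exp(\theta x/V)$ in the first case and $R=\cosh(\theta x/V)$ in the second.
In both cases $\psi(x)[R(x)-R(x_0)]\le0$, so $\E_0[\psi R]\le R(x_0)\E_0[\psi]\le0$.

Below, $\phi_a$ denotes the density of $\Nrm(0,a^2)$.

\section{Detections needed to exclude a boson}\label{sec:exclude}

In this section $u$ is given by Eq.~\eqref{eq:uex}, and $u_+=\max(u,0)$.
Let $S(t)=\langle\one_{u>t}\rangle$, and let $v=S(0)$ be the weighted fraction of BHs above the ceiling.
If $v=0$, the true population belongs to $\HB$ and no valid test can exclude it.
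For $v>0$ we define
\begin{equation}
\Delta^2=\frac{\langle u_+^2\rangle}{v},\qquad
\Theta=\frac{\langle u_+^3\rangle}{\sbar^3}
=\E\Bigl[\Bigl(\frac{u_+}{\sigma_0}\Bigr)^{3}\Bigr].
\end{equation}
We show that $D>0$ whenever $v>0$.
Suppose in addition that
(i) $u$ has a density with $q(-u|\xi)\ge q(u|\xi)$ for $u>0$,
(ii) $\ln S$ is concave, and
(iii) $\Delta\le3\sigma_{\min}/2$.
These conditions describe a regular spin distribution whose upper tail crosses the ceiling.
Under them we show that
\begin{equation}\label{eq:mainex}
\Theta/4\le D\le6\,\Theta .
\end{equation}
The validity of the test does not depend on (i)--(iii).

\subsection{The test}

We take
\begin{equation}\label{eq:eex}
e=\frac{\phi_{\sqrt{\sigma^2+\Delta^2}}(x)}{\phi_\sigma(x)}
\quad\text{if }x>0\text{ and }\sigma\le\sigma_*,
\end{equation}
and $e=1$ otherwise, with $\sigma_*\le\sigma_{\min}$.
Discarding negative estimates is an idea from multiple testing~\cite{zhao,ellis}.
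At fixed $\sigma$, the function $\psi=e-1$ has zero mean for $u=0$ and changes sign once, from negative to positive.
By (S1), $e$ is an e-variable for $\HB$, for any value of the parameter $\Delta$.

At fixed $\sigma\le\sigma_*$,
\begin{equation}\label{eq:rateex}
2\langle\ln e\rangle=
\frac{\Delta^2\langle x_+^2\rangle}{\sigma^2(\sigma^2+\Delta^2)}
-\langle\one_{x>0}\rangle\ln\Bigl(1+\frac{\Delta^2}{\sigma^2}\Bigr).
\end{equation}
Jensen's inequality gives $\langle x_+^2\rangle\ge\langle u_+^2\rangle>0$, so the right side is positive for all small $\sigma$.
A small $\sigma_*$ therefore gives $D>0$ for every population with $v>0$.

Now assume (i)--(iii).
By (i), the density of $u$ is at least its symmetrized tail $q(|u|\,|\,\xi)$, which has weight $2v$.
For that symmetric part, $x_+^2$ averages to half of $x^2$.
Thus
\begin{equation}
\langle x_+^2\rangle\ge v(\Delta^2+\sigma^2).
\end{equation}
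By (ii), there is an $h\ge0$ with $S(t)\le v\exp(-ht)$ for all real $t$.
Since $v\Delta^2=2\int_0^\infty tS\,dt$, this implies $h^2\le2/\Delta^2$, and
\begin{equation}
\langle\one_{x>0}\rangle=\E[S(-\sigma Z)]\le v\exp(\sigma^2/\Delta^2).
\end{equation}
We insert these bounds in Eq.~\eqref{eq:rateex}, put $t=\sigma/\Delta$, and use $\ln(1+t^{-2})\le1/t$.
With $\sigma_*=2\Delta/3$, Eq.~\eqref{eq:weight} gives
\begin{equation}\label{eq:058}
\E[\ln e]\ge\frac{3v\Delta^3}{2\sbar^3}\int_0^{2/3}\!\bigl[1-t\exp(t^2)\bigr]dt
>0.58\,\frac{v\Delta^3}{\sbar^3}.
\end{equation}

It remains to compare $v\Delta^3$ with the third moment, which we do as in Ref.~\cite{barlow}.
By (ii), $G(t)=S(t)-v\exp(-\sqrt2\,t/\Delta)$ changes sign at most once on $t>0$, from positive to negative.
Because $\int_0^\infty tG\,dt=0$, we have $\int_0^\infty t^2G\,dt\le0$.
This says that $\langle u_+^3\rangle\le3v\Delta^3/\sqrt2$.
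Equations~\eqref{eq:lower} and \eqref{eq:058} then give $D>0.27\,\Theta$.

\subsection{The limit on any test}

By (i), we can pair each BH at $u>0$ with one at $-u$ that has the same $\xi$.
Move both to $u=0$.
The resulting population $P$ belongs to $\HB$.
Revealing $\xi$, $y$ and the pair gives
\begin{equation}
\KL(Q\|P)\le2\,\E\bigl[\one_{u>0}\,k_2(u/\sigma)\bigr],
\end{equation}
where $k_2(z)$ is the divergence of $\frac12\Nrm(z,1)+\frac12\Nrm(-z,1)$ from $\Nrm(0,1)$.
Convexity gives $k_2\le z^2/2$.
The likelihood ratio has second moment $\cosh z^2$, so Jensen's inequality gives $k_2\le\ln\cosh z^2\le z^4/2$.
Hence
\begin{equation}\label{eq:three}
\int_0^\infty\!3\sigma^2k_2(u/\sigma)\,d\sigma
\le\frac{3u^3}{2}\int_0^\infty\!\frac{\min(z^2,z^4)}{z^4}\,dz=3u^3 .
\end{equation}
Equations~\eqref{eq:weight} and \eqref{eq:upper} give $D\le6\Theta$, which completes the proof of Eq.~\eqref{eq:mainex}.

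The integral converges at both ends because the Euclidean exponent 3 lies between 2 and 4.
A pile-up at the ceiling can imitate the mean of a tail but not its variance, and quiet events are almost blind to the variance.

As an example, take the ``flat'' and ``low'' natal distributions of Ref.~\cite{ng}, $p(\chi)=1$ and $p(\chi)=2(1-\chi)$.
Assume a common error $\sigma_0$ and a common ceiling $\chi_{\max}=1-\ell\ge1/2$.
Both distributions satisfy (i) and (ii), and
\begin{equation}
\Theta_{\rm flat}=\frac{\ell^4}{4\sigma_0^3},\qquad
\Theta_{\rm low}=\frac{\ell^5}{10\sigma_0^3}.
\end{equation}

To test a whole range of boson masses, one divides it into bins and uses the highest ceiling in each bin.
No trials factor is needed, because only the bin containing the true mass can be wrongly excluded.

\section{Detections needed to confirm a boson}\label{sec:confirm}

From now on $u=\ln\Omega_H$.
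Given $\xi$, the true population is a mixture of the lines $\Nrm(u_m,w^2)$ and a background with an arbitrary density $q(u|\xi)$.
Let $f=\langle\one_{\rm line}\rangle>0$ be the weighted fraction of BHs on the lines.
We show that, as $s\to0$ with $w/s\in[0,1)$ and the rest of the population fixed,
\begin{equation}\label{eq:mainconf}
D=\frac{\pi}{4}\,f\,\frac{(s-w)^2(s+2w)}{\sbar^3}\,[1+o(1)] .
\end{equation}
Moreover, for every $s$, every $\delta<1/4$ and every true population,
\begin{equation}\label{eq:universal}
N(\delta)\ge\frac{2}{\pi}\Bigl(\frac{\sbar}{s}\Bigr)^3\ln\frac{1}{4\delta}.
\end{equation}

Both statements rest on one integral.
Put $a_w^2=\sigma^2+w^2$ and $a_s^2=\sigma^2+s^2$.
The divergence of $\phi_{a_w}$ from $\phi_{a_s}$ is
\begin{equation}
k_w(\sigma)=\frac12\Bigl[\ln\frac{a_s^2}{a_w^2}+\frac{a_w^2}{a_s^2}-1\Bigr].
\end{equation}
Its derivative is $-\sigma(s^2-w^2)^2/(a_s^4a_w^2)$, and $\sigma^3k_w$ vanishes at $0$ and $\infty$.
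Integration by parts and partial fractions give
\begin{align}
J_w&\equiv\int_0^\infty3\sigma^2k_w\,d\sigma
=\int_0^\infty\frac{(s^2-w^2)^2\,\sigma^4\,d\sigma}{(\sigma^2+s^2)^2(\sigma^2+w^2)}\nonumber\\
&=\frac{\pi}{4}(s-w)^2(s+2w).\label{eq:J}
\end{align}

\subsection{The test}

Fix $C,K>0$ and $0<\eta<1$.
Take $s$ small enough that $Cs\le\sigma_{\min}$ and that the windows $|x-u_m|\le Ks$ are disjoint.
Let $\Lambda(x)$ be the ratio of $\phi_{a_w}(x)$ to $\phi_{a_s}(x)$, after each has been normalized to unity on $|x|\le Ks$.
We take
\begin{equation}\label{eq:econf}
e=\eta+(1-\eta)\Lambda(x-u_m)
\end{equation}
if $\sigma\le Cs$ and $x$ lies in the window of line $m$, and $e=1$ otherwise.
This is a windowed form of the known e-variable for a Gaussian family with unknown mean~\cite{simple}.
The window and the floor $\eta$ keep the background from erasing the evidence.

The function $e-1$ is a sum of one term per window.
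As a function of $x-u_m$, each term is even, has zero mean under $\phi_{a_s}$, and changes sign once, from positive to negative.
Under $\HA(s)$, the distribution of $x$ given $\sigma$ is a mixture of Gaussians of variance $a_s^2$.
By (S2), every term has a nonpositive mean, so $e$ is an e-variable for $\HA(s)$.

To bound the rate, note that $\ln e\ge\ln\eta$ everywhere.
Inside a window, concavity also gives $\ln e\ge(1-\eta)\ln\Lambda$.
Put $\sigma=st$ with $t\le C$.
A BH on a line receives from its own window, on average, at least $(1-\eta)I_K(t)$, where
\begin{equation}
I_K(t)=\int_{-Ks}^{Ks}\phi_{a_w}\ln\Lambda\,dx .
\end{equation}
This is a divergence between truncated Gaussians, multiplied by a probability, so it is nonnegative.
It is independent of $s$ at fixed $t$ and $w/s$, and it tends to $k_w(st)$ as $K\to\infty$.

Every other event that falls in a window contributes at least $\ln\eta$.
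The probability of such an event vanishes as $s\to0$, uniformly in $t\le C$.
For BHs on other lines, this is because the line spacing is fixed.
For the background, it is because $u$ has a density and the total length of the windows tends to zero.
Equation~\eqref{eq:weight} therefore yields
\begin{equation}
\liminf_{s\to0}\frac{\sbar^3}{s^3}\,\E[\ln e]
\ge(1-\eta)f\int_0^C3t^2I_K(t)\,dt .
\end{equation}
We let $K\to\infty$, using Fatou's lemma, and then $C\to\infty$ and $\eta\to0$.
The lower bound tends to $fJ_w/s^3$.
By Eq.~\eqref{eq:lower}, this proves ``$\ge$'' in Eq.~\eqref{eq:mainconf}.
Averaging over $\mu_s$, $w$, $C$, $K$ and $\eta$, as in Sec.~\ref{sec:method}, gives one test that attains this rate for an unknown boson mass.

\subsection{The limit on any test}

Construct $P$ by widening each line from $w$ to $s$ and convolving the background with $\phi_s$, at fixed $\xi$.
This population belongs to $\HA(s)$.
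We reveal $\xi$, $y$ and the component to which the BH belongs.
Equations~\eqref{eq:weight} and \eqref{eq:J} give
\begin{equation}\label{eq:convconf}
\KL(Q\|P)\le\frac{fJ_w}{\sbar^3}
+\frac{s^3}{\sbar^3}\int_0^\infty3t^2\langle\one_{\rm bg}\,B_s(t,\xi)\rangle\,dt .
\end{equation}
Here $B_s$ is the divergence of $p_1=q*\phi_{st}$ from $p_2=q*\phi_{s\sqrt{1+t^2}}$.

By convexity, $B_s\le k_0(st)$.
This bound is independent of $s$ and is integrable against $t^2$.
Also, $p_1/p_2\le\sqrt{1+t^{-2}}$, since the Gaussian kernels obey the same inequality.
Using $\ln r\le r-1$ where $p_1>p_2$, we find
\begin{equation}
B_s\le\sqrt{1+t^{-2}}\int|p_1-p_2|\,dx .
\end{equation}
The right side vanishes as $s\to0$, because $p_1$ and $p_2$ both converge to $q$ in $L^1$.
By dominated convergence, the last term of Eq.~\eqref{eq:convconf} is $o(s^3)$.
With Eq.~\eqref{eq:upper}, this proves ``$\le$'' in Eq.~\eqref{eq:mainconf}.

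The bound $B_s\le k_0$ does not require a density.
Treating an arbitrary population as background therefore gives $\KL\le J_0/\sbar^3=(\pi/4)(s/\sbar)^3$.
The second bound in Eq.~\eqref{eq:upper} then gives Eq.~\eqref{eq:universal}.

\section{Guarantees for finite catalogs}\label{sec:finite}

The rate $D$ describes the limit $\delta\to0$.
For a fixed $\delta$, define $g=1-\E[e^{-1/2}]$, where $e$ is the e-variable.
Markov's inequality gives $Q(W_n<1/\delta)\le\delta^{-1/2}(1-g)^n$.
Thus
\begin{equation}\label{eq:finite}
n\ge\frac{\frac12\ln(1/\delta)+\ln(1/\beta)}{g}
\end{equation}
events suffice to reject with probability at least $1-\beta$.

We evaluate this for the flat and low natal distributions, with a common BH mass, a specified boson mass, and $\chi_{\max}=1/2$.
We count events whose error on $u$ is at most $0.1$.
Adding independent Gaussian noise makes each error exactly $0.1$.
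We use step functions for $e$, so that only a table of the normal distribution is needed.

For exclusion, take $e=0.8$ for $0<x\le0.2$, $e=5$ for $x>0.2$, and $e=1$ otherwise.
At $u=0$ the mean of $e-1$ is $4(0.02275)-0.2(0.47725)<0$, so (S1) applies.
We have
\begin{equation}
g\ge0.6708\,Q(x>0.2)-0.1181\,Q(x>0).
\end{equation}
To three decimals, the two probabilities are $0.300$ and $0.500$ for flat spins, and $0.100$ and $0.260$ for low spins.
Hence $g\ge0.142$ and $g\ge0.036$, respectively.

For confirmation, take $s=0.3$ and $w=0$, and measure $u$ and $x$ from the line.
Set $e=1.28$ in the inner zone $|x|\le0.15$, $e=0.8$ in the outer zone $0.15<|x|\le0.5$, and $e=1$ elsewhere.
Under $\Nrm(0,0.1)$ the mean of $e-1$ is $0.28(0.3647)-0.2(0.5214)<0$, so (S2) applies.
Now
\begin{equation}
g\ge0.1161\,Q_{\rm in}-0.1181\,Q_{\rm out}.
\end{equation}

The line holds $f=1/2$ (flat) or $f=1/4$ (low) of the BHs.
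It adds at least $0.866f$ to $Q_{\rm in}$ and at most $0.134f$ to $Q_{\rm out}$.
The background lies at $u<0$ and has density $p(\chi)\chi\sqrt{1-\chi^2}\le0.45$ in $u$.
By the symmetry of the zones, it adds at most $0.45\times0.35$ to $Q_{\rm out}$.
On $-0.35<u<0$, where $0.364<\chi<0.5$, its density exceeds $0.33$ (flat) or $0.43$ (low).
The probability of landing in the inner zone, integrated over this interval, is at least $0.15-0.1\,\E[(Z-2)_+]>0.149$.
Altogether, $Q_{\rm in}\ge0.482$ and $Q_{\rm out}\le0.225$ for flat spins, while $Q_{\rm in}\ge0.280$ and $Q_{\rm out}\le0.191$ for low spins.
Hence $g\ge0.029$ and $g\ge0.0099$, respectively.

\begin{table}
\caption{\label{tab:n}
Numbers of events with error at most $0.1$ that are guaranteed to suffice at level $\delta=0.01$, with probability at least 50\% (90\%), in the example of Sec.~\ref{sec:finite}.
The error refers to $\chi$ for exclusion and to $\ln\Omega_H$ for confirmation.}
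\begin{ruledtabular}
\begin{tabular}{lll}
Goal & Flat spin & Low spin\\
\hline
Exclude (any natal population) & 22 (33) & 84 (128)\\
Confirm (any natal scatter $\ge0.3$) & 104 (159) & 303 (466)
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:n} lists the resulting counts.
Tens to hundreds of well-measured events still suffice once the natal model is removed.
The entries cannot be compared one by one with those of Ref.~\cite{ng}, which selects on SNR and scans over the boson mass.
An error below $0.1$ on $\chi$ has been reached for GW241011~\cite{gw241011}.
The same error on $\ln\Omega_H$ is more demanding, since at $\chi=1/2$ and known mass it corresponds to $0.043$ on $\chi$.

\section{Departures from Gaussian errors and a strict ceiling}\label{sec:robust}

Quiet events violate assumption (b), and one might hope to extract more from their full likelihood.
We now show that the cubic limits persist.
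Write the whitened strain as $yH(u,\xi)$ plus standard Gaussian noise, and suppose that $\|\partial_uH\|\le1/\sigma_0(\xi)$ and $\|\partial_u^2H\|\le\kappa$.
At fixed $\xi$, let $H_\pm$ and $H_0$ be the signals at $u\pm t$ and $u$, and put
\begin{equation}
A=\tfrac12(H_+-H_-),\qquad B=\tfrac12(H_++H_-)-H_0 .
\end{equation}
Then $\|A\|\le|t|/\sigma_0$ and $\|B\|\le\kappa t^2/2$.
Let $P_\pm$ be the data distribution for an equal mixture of $H_+$ and $H_-$, and $P_0$ the one for $H_0$.
Relative to a Gaussian centered at $y(H_0+B)$, the density of $P_\pm$ is $\exp(-z^2/2)\cosh(yA\cdot X)$, where $z=y\|A\|$ and $X$ is the residual.
It follows that
\begin{align}
\KL(P_\pm\|P_0)&=\tfrac12y^2\|B\|^2+k_2(z),\\
\KL(P_0\|P_\pm)&=\tfrac12y^2\|B\|^2+\tfrac12z^2\nonumber\\
&\quad-\E[\ln\cosh(zZ-y^2A\cdot B)].
\end{align}
The last average is smallest when $A\cdot B=0$, by symmetry and convexity.
Also, $\ln\cosh r\ge\max(0,r^2/2-r^4/12)$.
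Both divergences are therefore at most $\frac12y^2\|B\|^2+\frac12\min(z^2,z^4)$.
Averaging over $y$, with $\E[y^2]=3$ and Eq.~\eqref{eq:three}, bounds them by
\begin{equation}
3|t|^3/\sigma_0^3+\tfrac38\kappa^2t^4 .
\end{equation}
We apply this to the pairs of Sec.~\ref{sec:exclude}, and to a smearing of the whole population by $t\sim\Nrm(0,s^2)$.
For any analysis of the strain data we obtain
\begin{align}
D&\le6\Theta+\tfrac34\kappa^2\E[u_+^4] &&\text{(exclusion)},\\
D&\le4.8\,(s/\sbar)^3+\tfrac98\kappa^2s^4 &&\text{(confirmation)},
\end{align}
where the first line assumes (i).
Waveform curvature enters only at fourth order.

The confirmation test can also be protected against a wrong error model.
Suppose that $x-u$ has any distribution, possibly biased or heavy-tailed, that is independent of $Z'$ in Eq.~\eqref{eq:HA}.
Then $x$ is still a mixture of Gaussians of variance $s^2$.
Equation~\eqref{eq:econf} remains valid if we replace $a_s$ by $s$ and keep only events with $a_w<s$.
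If the errors are in fact Gaussian and $w=0$, the argument of Sec.~\ref{sec:confirm} replaces $\pi/4$ by
$\int_0^1\frac32t^2(t^2-1-2\ln t)\,dt=2/15$.
This protection costs a factor of about six in $N$.

Finally, young or accreting BHs may lie above the ceiling.
Suppose that they make up at most a fraction $\epsilon$ of the events at each $\sigma$.
For any cap $b\ge1$, the quantity $\min(e,b)/(1+\epsilon b)$ has mean at most one.
Using it for the events with $\sigma\le\sigma_*$ keeps the exclusion test valid.

\section{Discussion}

We have constructed tests for ultralight bosons that control their error rate without a parametric model of natal spins, and we have shown that they use the catalog optimally.
For exclusion, the number of detections is fixed up to an absolute factor by the third moment of the spin excess.
For confirmation, it is
\begin{equation}
N\simeq\frac{4\,\sbar^3\ln(1/\delta)}{\pi f\,(s-w)^2(s+2w)} ,
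\end{equation}
with a sharp constant.
The tests need only an estimate and an error for each well-measured BH, and they can be updated as events arrive.

The limits apply to hierarchical Bayes factors as well.
If an analysis is likely to confirm a boson with fewer events than Eq.~\eqref{eq:universal} allows, it also does so with probability above $\delta$ in an explicit boson-free universe, namely the true population smeared by $s$.
A line with $w\ge s$ is itself allowed by $\HA(s)$ and carries no evidence against it.
The pile-up fitted in Ref.~\cite{kou} has a width of about $0.18$ in $\chi$.
It can count as population-independent evidence only if natal features of that width are ruled out on other grounds.

Our results have several limitations.
Equation~\eqref{eq:mainconf} is asymptotic, first in $\delta$ and then in $s$; otherwise one should use Eqs.~\eqref{eq:universal} and \eqref{eq:finite}.
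The two constants in Eq.~\eqref{eq:mainex} differ by a factor of 24.
We use one BH per merger, and secondary spins could add information.
The exclusion test relies on the adopted ceiling and on Gaussian error tails for the events it retains, which should be checked with injections before it is applied to data.

Parametric fits will remain more sensitive when their natal model is correct.
The tests given here measure how much of their evidence survives without it.

\end{document}
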